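\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Privacy, Secrecy, and Storage with Hidden Identifiers:\\ A Greedy Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the key-leakage-storage regions that G\"unl\"u and
Kramer found for key agreement with a hidden identifier. The code is a table
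that is filled greedily, and one averaging step provides both quantization and
error correction. Secrecy, key uniformity, and privacy are then derived from one
pointwise bound, which is an instance of Markov's inequality. No random codebook
is drawn, and no covering, packing, conditional typicality, or selection lemma
is used. The proof applies to generated and chosen keys over arbitrary finite
alphabets and gives deterministic encoders and decoders. For binary identifiers,
the two applications of Mrs.~Gerber's lemma in the evaluation of the regions are
replaced by one sign change in a power series.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{secret} key can be tied to a biometric or physical identifier
by storing public helper data, with which the key is later recovered from a
fresh measurement. The helper data should be short, should say almost nothing
about the key, and should say as little as possible about the identifier. The
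key is either extracted from the first measurement, which is the
\emph{generated-secret} (GS) model, or supplied from outside, which is the
\emph{chosen-secret} (CS) model.

The underlying key agreement problem is due to Ahlswede and Csisz\'ar
\cite{AC} and Maurer \cite{Maurer}. Limits on the public rate are treated in
\cite{CN}, and limits on the privacy leakage in \cite{IW,LHP}. G\"unl\"u and
Kramer \cite{GK} determined the trade-off among all three rates when the
identifier is \emph{hidden}, i.e., when the encoder also measures it through
noise. Their achievability proof uses random codebooks and joint typicality, as
do the extensions in \cite{GKSC,YY19}. Later proofs \cite{GSK,YY20} use the
output statistics of random binning (OSRB) \cite{OSRB} and obtain strong
secrecy. Short one-shot arguments are known for key generation \cite{LCV} and
for source coding with side information \cite{LA}. These also use random codes,
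and they do not concern the leakage about a hidden source.

\subsection{Motivation}
Much of the work in the known proofs is caused by drawing the whole code at
once. One must show that the encoder finds a codeword, that this codeword suits
the decoder's measurement, and that no competitor does. One must then estimate
entropies conditioned on the code, and finally find one code that meets all
constraints. We instead add one codeword at a time, and assign a measurement to
it \emph{only if that measurement already passes the tests that the analysis
needs}, including correct decoding. What remains is to show that the process
does not get stuck, and this is a union bound.

The ingredients are classical. Enlarging a code while avoiding the decoding sets
already in use is Feinstein's method \cite{Feinstein}. Maximal codes are used to
partition a source space in \cite{CK}, and for key agreement without
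quantization in \cite{AC}. Testing a source sequence by a conditional
probability over the unseen variable goes back to Wyner \cite{Wyner}. Our
contribution is to merge quantization and decoding into one greedy step, and to
obtain the hidden-source leakage from the pointwise bound \eqref{eq:pointwise}.
We know of no earlier proof of the regions along these lines.

\subsection{Summary of Contributions and Organization}
The three theorems below are those of \cite{GK}. The contributions concern their
proofs.
\begin{itemize}
\item We prove achievability from the weak law of large numbers, Markov's
inequality, and basic properties of entropy, including Fano's inequality.
\item We derive all converse bounds from one upper bound on the equivocation of
the key. The auxiliary random variable is the one used in \cite{GK}, so this
part is a shorter arrangement of their argument.
\item We evaluate the regions for binary identifiers without appealing to
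Mrs.~Gerber's lemma (MGL).
\end{itemize}

Section~\ref{sec:model} states the models and the regions,
Section~\ref{sec:binary} treats binary identifiers, and
Section~\ref{sec:compare} compares proof methods. The proof of the regions
consists of Sections~\ref{sec:ach} and~\ref{sec:conv} and the Appendix. It does
not depend on Sections~\ref{sec:binary} and~\ref{sec:compare}.

\subsection{Notation}
All alphabets are finite, letters of probability zero are deleted, and
logarithms have base two. We write $X^i=(X_1,\ldots,X_i)$ and use bold letters
for whole blocks, as in $\bX=X^N$. The encoder measurement, called
$\widetilde{X}$ in \cite{GK}, is called $Z$ here. The binary entropy function is
$H_b$, bitwise addition modulo two is $\oplus$, and BSC stands for binary
symmetric channel.

\section{System Models and Rate Regions}\label{sec:model}
\subsection{System Models}
The triples $(Z_i,X_i,Y_i)$, $i=1,\ldots,N$, are independent and identically
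distributed (i.i.d.) according to $P_{Z|X}Q_XP_{Y|X}$. The identifier is $\bX$,
the encoder sees $\bZ$, and the decoder sees $\bY$. Multiple measurements are
included by letting $Z$ and $Y$ be vectors.

A GS encoder maps $\bZ$ to a key $S\in\mathcal{S}$ and helper data $M$. A CS
encoder receives a key $S$ that is independent of $(\bZ,\bX,\bY)$ and maps
$(\bZ,S)$ to $M$. In both models the decoder maps $(\bY,M)$ to an estimate
$\hat S$. Call $(R_s,R_l,R_m)$ \emph{achievable} if for every $\delta>0$ there is
a code of some length $N\geq1$ with $\log|\mathcal{S}|=NR_s$ such that
\begin{alignat}{2}
\Pr[\hat S\neq S]&\leq\delta &\qquad&\text{(reliability)}\label{eq:rel}\\
I(S;M)&\leq N\delta &&\text{(secrecy)}\label{eq:sec}\\
I(\bX;M)&\leq N(R_l+\delta) &&\text{(privacy)}\label{eq:priv}\\
H(S)&\geq N(R_s-\delta) &&\text{(uniformity)}\label{eq:unif}\\
H(M)&\leq N(R_m+\delta) &&\text{(storage).}\label{eq:stor}
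\end{alignat}
The achievable triples and their limit points form the
\emph{key-leakage-storage region}.

\subsection{Key-leakage-storage Regions}
The unions below range over all channels $P_{U|Z}$, with joint distribution
$P_{U|Z}P_{Z|X}Q_XP_{Y|X}$. Thus $U-Z-X-Y$ is a Markov chain.

\begin{theorem}[{\cite[Theorem 1]{GK}}]\label{thm:gs}
The GS model has the region
\begin{align*}
\mathcal{R}_1=\bigcup_{P_{U|Z}}\big\{(R_s,R_l,R_m):\;
&0\leq R_s\leq I(U;Y),\quad R_l\geq I(U;X)-I(U;Y),\\[-2mm]
&R_m\geq I(U;Z)-I(U;Y)\big\}.
\end{align*}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{GK}}]\label{thm:cs}
The CS model has the region
\begin{align*}
\mathcal{R}_2=\bigcup_{P_{U|Z}}\big\{(R_s,R_l,R_m):\;
&0\leq R_s\leq I(U;Y),\quad R_l\geq I(U;X)-I(U;Y),\\[-2mm]
&R_m\geq I(U;Z)\big\}.
\end{align*}
\end{theorem}

\begin{remark}
We also prove the supplements stated in \cite{GK}. Both regions are convex, and
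$|\mathcal{U}|\leq|\mathcal{Z}|+2$ suffices. Deterministic codes achieve the
regions, and local randomness at the encoder or decoder does not enlarge them.
As in \cite{GK}, the chosen key is uniform in the achievability proof, whereas
the converse assumes only \eqref{eq:unif}.
\end{remark}

\section{Binary Identifier Measurements}\label{sec:binary}
Let $Z$ and $X$ take values in $\{-1,1\}$. The channel $P_{Y|X}$ is a
\emph{mixture of BSCs} if, after relabeling, $Y=(A,Y')$, where $A$ is
independent of $X$ and, given $A=a$, the channel from $X$ to $Y'$ is a BSC with
crossover probability $p_a$.

\begin{theorem}[{\cite[Theorem 3]{GK}}]\label{thm:bin}
Let $P_{X|Z}$ be a BSC with crossover probability $p\in[0,1/2]$, and let
$P_{Y|X}$ be a mixture of BSCs. For every $P_{U|Z}$ there is a $P_{U'|Z}$ such
that $P_{Z|U'}$ is a BSC and
\begin{equation}\label{eq:dominate}
I(U';Z)\leq I(U;Z),\qquad I(U';X)=I(U;X),\qquad I(U';Y)\geq I(U;Y).
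\end{equation}
Hence such channels attain all points of $\mathcal{R}_1$ and $\mathcal{R}_2$,
including the boundary points.
\end{theorem}

The proof in \cite{GK} uses MGL \cite{WZ} and its extension \cite{ChS}. We use
instead the expansion
\begin{equation}\label{eq:series}
\phi(t)=1-H_b\Big(\frac{1-t}{2}\Big)=\sum_{k\geq1}c_kt^{2k},\qquad
c_k=\frac{1}{2k(2k-1)\ln2}>0,\qquad |t|\leq1.
\end{equation}
Comparing moments in this series is a known technique in information combining
(see, e.g., \cite{Boczkowski}), and the last step below is the usual proof of
Descartes' rule for one sign change.

\begin{IEEEproof}
Put $\rho=1-2p$ and $\Theta=\E[Z|U]$. For any $\theta\in[\,|\E Z|,1]$, one can
realize $Z$ as the output of a BSC with crossover probability $(1-\theta)/2$
whose input $U'\in\{-1,1\}$ satisfies $\theta\,\E U'=\E Z$. If $\rho=0$, take
$\theta=|\E Z|$. Then $I(U';Z)=0$, and $(X,Y)$ is independent of $U$ and of
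$U'$, so \eqref{eq:dominate} holds.

If $\rho>0$, define $\theta\in[0,1]$ by $\phi(\rho\theta)=\E\phi(\rho\Theta)$.
Jensen's inequality gives $\theta\geq|\E Z|$. Let
\[
d(r)=\E\phi(r\Theta)-\phi(r\theta)=\sum_{k\geq1}c_kd_kr^{2k},\qquad
d_k=\E\Theta^{2k}-\theta^{2k}.
\]
A BSC with crossover probability $q$ multiplies conditional means by $1-2q$, and
$A$ is independent of $(U,X)$. Therefore $I(U;V)-I(U';V)$ equals $d(1)$ for
$V=Z$, equals $d(\rho)=0$ for $V=X$, and equals
$\sum_aP_A(a)\,d(\rho|1-2p_a|)$ for $V=Y$.

Since $d(\rho)=0$, there is a first index $\ell$ with $d_\ell\geq0$. The norms
$(\E\Theta^{2k})^{1/(2k)}$ are nondecreasing in $k$, so $d_k\geq0$ for all
$k\geq\ell$. Every term of $r^{-2\ell}d(r)$ is thus nondecreasing on $(0,1]$.
Hence $d\leq0$ on $[0,\rho]$ and $d(1)\geq0$, which gives \eqref{eq:dominate}.
\end{IEEEproof}

\section{Proof Comparisons}\label{sec:compare}
Table~\ref{tab:compare} lists the tools behind three achievability proofs. The
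middle column refers to \cite{YY20}, which treats a more general identification
model with strong secrecy. Every entry of the last column is proved in
Section~\ref{sec:ach}, and Remark~\ref{rem:strong} shows that the greedy code can
also be made strongly secret. All three are existence proofs, and no claim is
made about computational efficiency.

\begin{table}[h]
\centering
\caption{Tools used in achievability proofs for a hidden identifier.}
\label{tab:compare}
\begin{tabular}{|p{2.6cm}|p{4.3cm}|p{4.6cm}|p{3.6cm}|}
\hline
Task & Random codebook \cite{GK} & Random binning \cite{YY20} & Greedy table\\
\hline
Encoding and decoding & Covering, conditional typicality, and packing lemmas
& Three bin indices, typicality encoding, Slepian--Wolf decoding
& One averaging step, \eqref{eq:step}\\
\hline
Secrecy and uniformity & Entropy bound for jointly typical sequences
& OSRB theorem & Markov's inequality, \eqref{eq:pointwise}\\
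\hline
Privacy & Conditional form of that entropy bound
& Typicality entropy bound, OSRB theorem, continuity of entropy
& The same inequality \eqref{eq:pointwise}\\
\hline
Fixing a code & Selection lemma & Selection of a binning and a shared index
& Not needed\\
\hline
\end{tabular}
\end{table}

\section{Achievability Proofs}\label{sec:ach}
\subsection{Achievability Proof for Theorem~\ref{thm:gs}}
\subsubsection{Overview}
We partition $\mathcal{Z}^N$ into cells and arrange the cells in a table with
about $2^{NI(U;Y)}$ columns. The row of the cell containing $\bZ$ is the helper
data and its column is the key. Each new cell consists of the unassigned
sequences that a suitable codeword accepts. A lower bound on the cell
probabilities limits the storage, and an upper bound on their conditional
probabilities given $\bX$ limits both leakages.

\subsubsection{Proof}
Fix $P_{U|Z}$ and write $I_V=I(U;V)$ for $V\in\{Z,X,Y\}$, so that
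$I_Y\leq I_X\leq I_Z$. If $I_Y=0$, constant $S$ and $M$ suffice in both models.
Otherwise, fix $\epsilon$ with $0<2\epsilon<\min\{1,I_Y\}$ and put
\[
K=2^{\lfloor N(I_Y-2\epsilon)\rfloor}.
\]
Throughout, $N$ is sufficiently large for the given $\epsilon$, and the constants
in $O(N\epsilon)$ depend only on $P_{UZXY}$.

Let $(\bU,\bZ,\bX,\bY)$ be i.i.d. according to $P_{UZXY}$. For
$V\in\{Z,X,Y\}$, define the information density
$\imath(\bu;\bv)=\log\big(P_{\bU|\bV}(\bu|\bv)/P_{\bU}(\bu)\big)$, with
$\log0=-\infty$. Total probability and the chain $\bU-\bZ-\bX$ give, for every
$\bu$ and $\bx$,
\begin{equation}\label{eq:mean}
\E\big[2^{\imath(\bu;\bV)}\big]=1,\qquad
\E\big[2^{\imath(\bu;\bZ)}\,\big|\,\bX=\bx\big]=2^{\imath(\bu;\bx)}.
\end{equation}
The \emph{decoding set} of $\bu$ is
$\cD(\bu)=\{\by:\imath(\bu;\by)\geq N(I_Y-\epsilon)\}$. By \eqref{eq:mean} and
Markov's inequality, $\Pr[\bY\in\cD(\bu)]\leq2^{-N(I_Y-\epsilon)}$. Thus any
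union $\cF$ of at most $K$ decoding sets satisfies
$\Pr[\bY\in\cF]\leq2^{-N\epsilon}$. Given such an $\cF$, say that $\bu$
\emph{accepts} $\bz$ if
\begin{subequations}\label{eq:tests}
\begin{align}
|\imath(\bu;\bz)-NI_Z|&\leq N\epsilon\label{eq:testZ}\\
\E[\imath(\bu;\bX)\,|\,\bZ=\bz]&\leq N(I_X+\epsilon)\label{eq:testX}\\
\Pr[\bY\notin\cD(\bu)\setminus\cF\,|\,\bZ=\bz]&\leq\epsilon.\label{eq:testY}
\end{align}
\end{subequations}

\begin{lemma}\label{lem:accept}
For all large $N$, every such $\cF$ satisfies
$\Pr[\bU\text{ accepts }\bZ]\geq1-\epsilon$.
\end{lemma}
\begin{IEEEproof}
Substitute $(\bU,\bZ)$ for $(\bu,\bz)$. Then $\imath(\bu;\bz)$ and the left side
of \eqref{eq:testX}, which is $\sum_i\sum_xP_{X|Z}(x|z_i)\,\imath(u_i;x)$, become
sums of $N$ bounded i.i.d. terms with means $I_Z$ and $I_X$, respectively. By
the weak law of large numbers, the first two tests fail with vanishing
probability. Since $\bU-\bZ-\bY$ is a Markov chain, the left side of
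\eqref{eq:testY} has mean
\[
\Pr[\bY\notin\cD(\bU)\setminus\cF]\leq
\Pr[\imath(\bU;\bY)<N(I_Y-\epsilon)]+2^{-N\epsilon}.
\]
This bound does not depend on $\cF$ and also vanishes by the weak law. The third
test fails with probability at most $1/\epsilon$ times this bound.
\end{IEEEproof}

\emph{Code Construction}: Number the positions of a table with $K$ columns by
$j=1,2,\ldots$, row after row. Suppose each position $i<j$ has received a
codeword $\bu_i$ and a cell $\cA_i\subseteq\mathcal{Z}^N$. Let $\cB$ be the set
of sequences that are in no cell yet, and let $\cF_j$ be the union of the sets
$\cD(\bu_i)$ over the positions $i<j$ in the same row as $j$.

If $\Pr[\bZ\in\cB]\leq2\epsilon$, put $\cB$ in position $j$ as the \emph{last
cell}, without a codeword, and stop. Otherwise, Lemma~\ref{lem:accept} with
$\cF=\cF_j$ gives $\Pr[\bZ\in\cB,\ \bU\text{ accepts }\bZ]\geq\epsilon$. Some
value $\bu_j$ of $\bU$ therefore satisfies
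\begin{equation}\label{eq:step}
\Pr[\bZ\in\cA_j\,|\,\bU=\bu_j]\geq\epsilon,\qquad\text{where }
\cA_j=\{\bz\in\cB:\bu_j\text{ accepts }\bz\}.
\end{equation}
Put $\bu_j$ and $\cA_j$ in position $j$ and continue.

On $\cA_j$ we have
$P_{\bZ}(\bz)=2^{-\imath(\bu_j;\bz)}P_{\bZ|\bU}(\bz|\bu_j)$, so
\eqref{eq:testZ} and \eqref{eq:step} give
\begin{equation}\label{eq:large}
\Pr[\bZ\in\cA_j]\geq\epsilon\,2^{-N(I_Z+\epsilon)}.
\end{equation}
The cells are disjoint, so the process stops after choosing
$T\leq2^{N(I_Z+\epsilon)}/\epsilon$ codewords. The number of rows,
$L=\lceil(T+1)/K\rceil$, satisfies
\begin{equation}\label{eq:size}
LK\leq T+K\leq2^{N(I_Z+2\epsilon)}.
\end{equation}

\emph{Encoding}: Let $J$ be the position of the cell containing $\bZ$. The
helper data $M$ is the row of $J$, and the key $S$ is its column.

\emph{Decoding}: The estimate $\hat S$ is the first column in row $M$ whose
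codeword $\bu$ has $\bY\in\cD(\bu)$, or the first column if there is none.

\emph{Error Probability}: If $J=j\leq T$ and $\bY\in\cD(\bu_j)\setminus\cF_j$,
then $\hat S=S$. By \eqref{eq:testY}, each $\bz$ outside the last cell thus has
conditional error probability at most $\epsilon$. Hence
$\Pr[\hat S\neq S]\leq3\epsilon$.

\emph{Storage Rate}: By \eqref{eq:size} and the choice of $K$,
\begin{equation}\label{eq:HM}
H(M)\leq\log L\leq N(I_Z-I_Y)+O(N\epsilon).
\end{equation}

\emph{Cell Probabilities}: For $j\leq T$, the event $J=j$ implies
$\imath(\bu_j;\bZ)\geq N(I_Z-\epsilon)$. Markov's inequality and \eqref{eq:mean}
therefore give, for every $\bx$,
\begin{equation}\label{eq:pointwise}
P_{J|\bX}(j|\bx)\leq2^{\,\imath(\bu_j;\bx)-N(I_Z-\epsilon)}.
\end{equation}
Averaging \eqref{eq:pointwise} over $\bX$ gives
$-\log P_J(j)\geq N(I_Z-\epsilon)$. Taking logarithms in \eqref{eq:pointwise}
and using \eqref{eq:testX} gives
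\[
\E\big[-\log P_{J|\bX}(j|\bX)\,\big|\,\bZ=\bz\big]\geq N(I_Z-I_X-2\epsilon)
\qquad\text{for all }\bz\in\cA_j.
\]
Now average these two bounds over $\bZ$. The last cell has probability at most
$2\epsilon$ and makes a nonnegative contribution to each entropy, so
\begin{equation}\label{eq:HJ}
H(J)\geq NI_Z-O(N\epsilon),\qquad H(J|\bX)\geq N(I_Z-I_X)-O(N\epsilon).
\end{equation}

\emph{Secrecy-leakage Rate and Key Uniformity}: The deficit
$\Delta=\log|\mathcal{S}|-H(S|M)$ is the sum of the nonnegative terms $I(S;M)$
and $\log|\mathcal{S}|-H(S)$, so it bounds both. By \eqref{eq:size} and
\eqref{eq:HJ},
\begin{equation}\label{eq:deficit}
\Delta=\log K+H(M)-H(J)\leq\log(LK)-H(J)\leq O(N\epsilon).
\end{equation}

\emph{Privacy-leakage Rate}: The chain $J-\bX-\bY$ and Fano's inequality give
$H(S|M,\bX)\leq H(S|M,\bY)\leq1+3\epsilon\log K$. Together with \eqref{eq:HM}
and \eqref{eq:HJ}, this yields
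\begin{equation}\label{eq:leak}
I(\bX;M)=H(M)-H(J|\bX)+H(S|M,\bX)\leq N(I_X-I_Y)+O(N\epsilon).
\end{equation}

\emph{Secret-key Rate}: Given a rational $R_s\in[0,I_Y)$, take
$2\epsilon\leq I_Y-R_s$, take $N$ such that $NR_s$ is an integer, and keep only
the first $NR_s$ bits of $S$ and $\hat S$. Dropping a bit lowers
$\log|\mathcal{S}|$ by one and $H(S|M)$ by at most one. It therefore increases
neither $\Delta$ nor the error probability, and it leaves $M$ unchanged. For
small enough $\epsilon$, conditions \eqref{eq:rel}--\eqref{eq:stor} hold for
all $R_l\geq I_X-I_Y$ and $R_m\geq I_Z-I_Y$. Taking the closure gives all of
$\mathcal{R}_1$.\hfill\IEEEQED

\subsection{Achievability Proof for Theorem~\ref{thm:cs}}
\subsubsection{Overview}
As in \cite{AC,IW,GK}, the generated key serves as a one-time pad for the chosen
key.

\subsubsection{Proof}
Let $S'$, $M'$, and $\hat S'$ come from the GS code above, and let $S$ be an
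independent uniform string of $NR_s$ bits. Store $M=(M',W)$ with $W=S\oplus S'$,
and decode $\hat S=W\oplus\hat S'$. The error probability is unchanged. Since
$W$ is independent of $(S',M',\bX)$,
\[
H(S|M)=H(S'|M',W)=H(S'|M'),\qquad I(\bX;M)=I(\bX;M').
\]
Thus the deficit and the privacy leakage are unchanged as well. Finally,
\eqref{eq:size} gives $H(M)\leq\log(LK)\leq N(I_Z+2\epsilon)$. Small $\epsilon$
and the closure give all of $\mathcal{R}_2$.\hfill\IEEEQED

\begin{remark}[Strong secrecy]\label{rem:strong}
Although the theorems do not require it, trimming the cells gives $\Delta\to0$
without normalization. We may assume $H(Z|U)>0$, because erasing $U$ with a
small probability $\alpha$ ensures this and multiplies each $I_V$ by $1-\alpha$.
Take $2\epsilon<H(Z|U)$ and add the test
$P_{\bZ}(\bz)\leq2^{-N(I_Z+2\epsilon)}$ to \eqref{eq:tests}. Replace $\epsilon$
by $\gamma=N^{-2}$ in \eqref{eq:testY}, in the conclusion of
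Lemma~\ref{lem:accept}, in the stopping rule, and in \eqref{eq:step}. The lemma
still holds, since by Hoeffding's inequality an average of bounded i.i.d. terms
deviates from its mean by a fixed amount with exponentially small probability.

The right side of \eqref{eq:large} becomes $\beta=\gamma2^{-N(I_Z+\epsilon)}$,
and each accepted sequence has probability at most $\gamma\beta$. When a cell
$\cA_j$ is formed, keep only a minimal subset of probability at least $\beta$.
This subset has probability at most $(1+\gamma)\beta$. The error bound and
\eqref{eq:size}--\eqref{eq:leak} remain valid. In every row but the last we now
have $P_{S|M}(s|m)\leq(1+\gamma)/K$, and the last row has probability at most
$2\gamma+2K\beta\leq4\gamma$. Hence
$\Delta\leq\log(1+\gamma)+4\gamma\log K\to0$ in both models.
\end{remark}

\section{Converses}\label{sec:conv}
Take a GS or CS code, possibly with local randomness, that satisfies
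\eqref{eq:rel}--\eqref{eq:stor} for some $\delta\leq1/2$, and put $J=(M,S)$. In
both models the variables can be generated in the following order, with
independent noise at each step: first $\bZ$, then $J$ from $\bZ$, then each
$X_i$ from $Z_i$, and then each $Y_i$ from $X_i$.

Following \cite{GK}, let $Q$ be uniform on $\{1,\ldots,N\}$ and independent of
everything else, and set $U=(J,X^{Q-1},Q)$ and $(Z,X,Y)=(Z_Q,X_Q,Y_Q)$. The order
of generation shows that $U-Z-X-Y$ is a Markov chain. For $V\in\{Z,X,Y\}$, the
letters $V_i$ are i.i.d., so
\[
I(J;\bV)=\sum_{i=1}^NI(J,V^{i-1};V_i),\qquad
NI(U;V)=\sum_{i=1}^NI(J,X^{i-1};V_i).
\]
Now $X^{i-1}$ is obtained from $Z^{i-1}$ by noise independent of $(J,\bZ)$, and
$Y^{i-1}$ is obtained from $X^{i-1}$ by noise independent of $(J,\bX,Y_i)$. Data
processing in each term gives
\begin{equation}\label{eq:single}
I(J;\bZ)\geq NI(U;Z),\qquad I(J;\bX)=NI(U;X),\qquad I(J;\bY)\leq NI(U;Y).
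\end{equation}

\emph{Secret-key Rate}: With $\eta=\delta R_s+H_b(\delta)$, we have
\begin{equation}\label{eq:equiv}
N(R_s-2\delta)\overset{(a)}{\leq}H(S|M)=I(S;\bY|M)+H(S|M,\bY)
\overset{(b)}{\leq}N\big(I(U;Y)+\eta\big)
\end{equation}
where $(a)$ uses \eqref{eq:sec} and \eqref{eq:unif}, and $(b)$ uses
$I(S;\bY|M)\leq I(J;\bY)$, \eqref{eq:single}, and Fano's inequality.

\emph{Privacy-leakage and Storage Rates}: For $V\in\{X,Z\}$, the chain rule,
\eqref{eq:single}, and \eqref{eq:equiv} give
\[
I(M;\bV)\geq I(J;\bV)-H(S|M)\geq N\big(I(U;V)-I(U;Y)-\eta\big).
\]
The left side is at most $N(R_l+\delta)$ for $V=X$, and at most
$H(M)\leq N(R_m+\delta)$ for $V=Z$. In the CS model $S$ is independent of $\bZ$,
so we also have
\[
N(R_m+\delta)\geq H(M)\geq I(M;\bZ|S)=I(J;\bZ)\geq NI(U;Z).
\]

Thus one $U$ satisfies all inequalities of the relevant theorem to within
$2\delta+\eta$, which vanishes as $\delta\to0$. By the Appendix, the triples
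$(I(U;Z),I(U;X),I(U;Y))$ form a compact set. Passing to a convergent subsequence
shows that every achievable triple, and every limit of achievable triples, lies
in $\mathcal{R}_1$ for the GS model and in $\mathcal{R}_2$ for the CS
model.\hfill\IEEEQED

\section{Conclusion}
We proved the key-leakage-storage regions for hidden identifiers with one greedy
construction. Because each measurement is tested before it is assigned to a
codeword, reliability holds by construction and no ensemble of codes has to be
analyzed. The hidden source costs one extra test, \eqref{eq:testX}, and its
leakage is controlled by the same inequality that gives secrecy and uniformity.

\appendix[Cardinality Bound]
This argument is standard. For a distribution $q$ on $\mathcal{Z}$, let
$\Phi(q)\in\mathbb{R}^{|\mathcal{Z}|+2}$ list the first $|\mathcal{Z}|-1$
probabilities of $q$ and the entropies of $Z$, $X$, and $Y$ under
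$q\,P_{X|Z}P_{Y|X}$. The map $\Phi$ is continuous, so its image $\mathcal{C}$ is
compact and connected. Channels $P_{U|Z}$ correspond to convex decompositions
$P_Z=\sum_uP_U(u)P_{Z|U=u}$. Hence the triples $(H(Z|U),H(X|U),H(Y|U))$ form the
slice of the convex hull of $\mathcal{C}$ on which the first coordinates agree
with $P_Z$.

This slice is compact and convex. The same is therefore true of the set of
triples $(I(U;Z),I(U;X),I(U;Y))$, and $\mathcal{R}_1$ and $\mathcal{R}_2$ are
closed and convex. The Fenchel--Eggleston--Carath\'eodory theorem
\cite[Appendix~A]{EK} states that each point in the convex hull of a connected
compact subset of $\mathbb{R}^n$ is a convex combination of at most $n$ points
of that subset. Applied to $\mathcal{C}$, it shows that every triple is attained
with $|\mathcal{U}|\leq|\mathcal{Z}|+2$.

\end{document}
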